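\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\Oc{\bar{\mathcal O}}
\def\M{\mathcal M}
\def\e{\epsilon}
\def\one{\mathbf 1}

\title{A short proof of the large deviation principle for nonlinear random perturbations of reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a reaction-diffusion equation on a bounded domain of $\R^d$, driven by a small noise whose intensity depends on the conditional expectation of a function of the terminal state. The reaction is continuous and one-sided Lipschitz, with arbitrary growth. Cerrai, Guatteri and Tessitore proved well-posedness and a large deviation principle for this equation. We give a shorter, self-contained proof under the same hypotheses. The large deviation principle is deduced from Schilder's theorem by one moment estimate of order $1/\e$, with no use of the Markov property or of stochastic control. We also show that uniqueness holds among processes with a finite $p$-th moment for every $p>1$, and that it fails for $p=1$.
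\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an evolution equation driven by a noise of size $\sqrt\e$, the Freidlin--Wentzell theory measures the probability of an atypical trajectory by the least energy of a control that produces it. Freidlin and Koralov \cite{FK} took up this question for nonlinear perturbations, whose diffusion coefficient depends on the solution of the associated Kolmogorov equation. Cerrai, Guatteri and Tessitore carried the problem to Hilbert spaces in \cite{CGT1}. They also noted that the Kolmogorov equation can be traded for a conditional expectation, which turns the dynamics into a coupled forward-backward system. For large deviations of such systems in finite dimension, see \cite{CGZ}.

\smallskip

In \cite{CGT2} the same authors study the reaction-diffusion equation
\begin{equation}\label{intro}
dX_\e(s)=\big(AX_\e(s)+f(X_\e(s))\big)\,ds+\sqrt\e\,\sigma\big(X_\e(s),\E(g(X_\e(t))|\F_s)\big)\,dW_s,\qquad s\le t,
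\end{equation}
where $\sigma$ and $g$ are Lipschitz and $f$ is only continuous and one-sided Lipschitz. They solve it for small $\e$ by a contraction built on the solution map of Salins \cite{S1,S2}. They then prove a large deviation principle by the weak convergence method of \cite{BDM}. For this they write the conditional expectation as $v_{t,\e}(s,X_\e(s))$ by the Markov property, solve and estimate a second stochastic equation containing a random control, and pass to the limit along weakly convergent controls on a Skorokhod space, one short time interval after another. To our knowledge, this is the only proof in the literature.

\smallskip

In this paper we compare $X_\e$ directly with a Gaussian field. Let $X^\varphi$ be the trajectory produced by a deterministic control $\varphi$, let $h^\varphi$ be the diffusion coefficient along it, and put
\[
G^\varphi_\e(s)=\int_0^s e^{(s-r)A}h^\varphi(r)\big(\sqrt\e\,dW_r-\varphi(r)\,dr\big).
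\]
Let $D$ be the largest distance between $X_\e$ and $X^\varphi$ before $G_\e^\varphi$ reaches size $\eta$. The bounds that give well-posedness also give
\[
|D|_{L^p(\Omega)}\le L\eta+c\sqrt{\e p}\,\big(|D|_{L^p(\Omega)}+O(\sqrt\e)\big).
\]
The conditional expectation is handled here by running the contraction estimate once more, conditionally on the present. If $p$ is a small multiple of $1/\e$, the term in $D$ on the right is absorbed, and Chebyshev's inequality shows that $X_\e$ is close to $X^\varphi$ whenever $G_\e^\varphi$ is small, outside an event that is negligible on the exponential scale. Both large deviation bounds then follow in a few lines from Schilder's theorem.

Thus the functions $v_{t,\e}$, the Markov property, the controlled stochastic equation, the variational representation and the subdivision of time all disappear. We also shorten the construction of the solution map. One barrier gives its Lipschitz bound, and this bound gives existence, without approximating $f$ or differentiating the solution or the heat kernel. Besides standard stochastic calculus and the basic properties of the heat kernel, we quote only Schaefer's fixed point theorem and Schilder's theorem for Gaussian fields.

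\smallskip

Several ingredients come from earlier work. The fixed point scheme and the estimate in Lemma \ref{trace} are those of \cite{CGT2}, and the solution map is due to Salins. The passage from Gaussian large deviations through an exponential continuity inequality is Azencott's method \cite{Az}. Comparisons with Gaussian convolutions and exponential estimates underlie the classical treatments of stochastic reaction-diffusion equations \cite{So,Pe,CR}. Moments of order $1/\e$ are a familiar way to prove exponential closeness, see \cite[Lemma 5.6.18]{DZ} and \cite{XZ}. What we add is the observation that, combined as above, these ideas settle \eqref{intro} with one stopping time and no approximation.

\smallskip

Two points in the statements of \cite{CGT2} need correction, and are explained in Remark \ref{corr}. Uniqueness is stated there for all $p\ge1$. We prove it for all $p>1$, and Section \ref{counter}, which is independent of the rest, shows that it is false for $p=1$. Moreover, the path space has to be translated when the initial datum does not vanish on the boundary.

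\section{Assumptions}

Let $\O\subset\R^d$, $d\ge1$, be bounded and open, with smooth boundary. We write $H=L^2(\O)$ and $E=C(\Oc)$, the latter with the sup-norm $|\cdot|_E$. An element of $E$ acts on $H$ by multiplication. We fix $T>0$, and always $0\le\rho<t\le T$. For $u:[\rho,t]\to E$ we set
\[
\|u\|_s=\sup_{\rho\le r\le s}|u(r)|_E,\qquad \|u\|=\|u\|_t.
\]
The letter $c$ denotes constants that depend only on $T$ and on the data in the hypotheses below, which are those of \cite{CGT2}.

\subsection{The coefficients}

\begin{Hypothesis}\label{H1}
The maps $\sigma:E\times(E\times\R)\to E$ and $g:E\to E\times\R$ are Lipschitz, with constants $L_\sigma,L_g>0$. The function $f:\R\to\R$ is continuous and, for some $k$,
\begin{equation}\label{onesided}
f(u_2)-f(u_1)\le k\,(u_2-u_1),\qquad u_1\le u_2.
\end{equation}
\end{Hypothesis}

Products carry the sum of the norms. We may take $k>0$, and we write $F(x)=f\circ x$.

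\subsection{The operator $A$}

\begin{Hypothesis}\label{H2}
The operator $A$ is the Dirichlet realization in $H$ of $\frac12\sum_{i,j}\partial_i(a_{ij}\partial_j)$, where $a_{ij}\in C^1(\Oc)$ and the matrix $[a_{ij}]$ is symmetric and uniformly positive definite.
\end{Hypothesis}

Let $(e_i)$ be an orthonormal basis of $H$ with $Ae_i=-\alpha_ie_i$, and let $S(s)=e^{sA}$. We use the following classical facts \cite{Da,Lu}. The semigroup has a kernel $K(s,\xi,\zeta)$, which is continuous on $(0,\infty)\times\Oc\times\Oc$, vanishes for $\xi\in\partial\O$, and satisfies
\begin{equation}\label{kernel}
0\le K(s,\xi,\zeta)\le c\,s^{-d/2},\qquad \int_\O K(s,\xi,\zeta)\,d\zeta\le1.
\end{equation}
For $y\in E$ and $\xi\in\O$ we have $S(s)y(\xi)\to y(\xi)$ as $s\downarrow0$. The convergence is uniform if $y=0$ on $\partial\O$.

\subsection{The noise}

We work on a stochastic basis $(\Omega,\F,(\F_s),\P)$ with the usual conditions. The noise is $W_s=\sum_i\sqrt{\lambda_i}\,e_i\,\beta_i(s)$, where the $\beta_i$ are independent $(\F_s)$-Brownian motions and $\lambda_i\ge0$.

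\begin{Hypothesis}\label{H3}
For $d=1$ the sequence $(\lambda_i)$ is bounded. For $d\ge2$ we have $\sum_i\lambda_i^\theta|e_i|_E^2<\infty$ for some $0<\theta<d/(d-2)$.
\end{Hypothesis}

Since $|e_i|_E^2\ge1/|\O|$, the sequence $(\lambda_i)$ is bounded for $d\ge2$ as well. Hence we may increase $\theta$ and assume $\theta>1$. The reproducing kernel space $H_0$ consists of the sums $\psi=\sum_{\lambda_i>0}\sqrt{\lambda_i}\,\psi_ie_i$ with $|\psi|_{H_0}^2=\sum\psi_i^2<\infty$, as in \cite[Section 8]{CGT2}.

For $p\ge1$, let $\mathcal H^p_{\rho,t}(E)$ be the space of progressively measurable $E$-valued processes on $[\rho,t]$ with
\[
|X|_p:=\big(\E\|X\|^p\big)^{1/p}<\infty.
\]

\section{Conditional expectation}

Let $Z$ be an integrable random variable in a separable Banach space. Its Bochner conditional expectations satisfy $|\E(Z|\F_s)|\le\E(|Z|\,|\F_s)$. We always take the right-continuous version of $s\mapsto\E(Z|\F_s)$. It exists for simple $Z$ by the scalar theory, and in general by approximation and Doob's maximal inequality.

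For $X\in\mathcal H^1_{\rho,t}(E)$ put
\[
\Sigma(X)(s)=\sigma\big(X(s),\E(g(X(t))|\F_s)\big).
\]
If $B\in\F_\rho$, then $\one_B$ can be moved inside the conditional expectations. So for $p>1$ Doob's inequality gives
\begin{equation}\label{Sigma}
|\one_B(\Sigma(X_1)-\Sigma(X_2))|_p\le\ell_p\,|\one_B(X_1-X_2)|_p,\qquad \ell_p=L_\sigma\Big(1+\frac{p\,L_g}{p-1}\Big).
\end{equation}
As $\Sigma(0)$ is constant, $\Sigma$ maps $\mathcal H^p_{\rho,t}(E)$ into itself.

\section{Main results}

\begin{Definition}
A \emph{mild solution} of \eqref{intro} with $X(\rho)=x\in E$ is a process $X\in\mathcal H^1_{\rho,t}(E)$ such that, for each $s\in[\rho,t]$, almost surely
\begin{equation}\label{mild}
X(s)=S(s-\rho)x+\int_\rho^sS(s-r)F(X(r))\,dr+\sqrt\e\int_\rho^sS(s-r)\Sigma(X)(r)\,dW_r.
\end{equation}
\end{Definition}

\begin{Theorem}\label{wp}
Assume Hypotheses \ref{H1}--\ref{H3}. For every $T>0$ and $p>1$ there are $\e_{T,p},c_{T,p}>0$ with the following property. For $x\in E$, $0\le\rho<t\le T$ and $\e\le\e_{T,p}$, equation \eqref{mild} has a unique solution $X^{t,x}_{\e,\rho}$ in $\mathcal H^p_{\rho,t}(E)$, and
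\begin{equation}\label{lipx}
\E\,\|X^{t,x_1}_{\e,\rho}-X^{t,x_2}_{\e,\rho}\|^p\le c_{T,p}\,|x_1-x_2|_E^p,\qquad x_1,x_2\in E.
\end{equation}
Existence and \eqref{lipx} also hold for $p=1$, with the solution obtained for $p=2$.
\end{Theorem}

By uniqueness, the solutions obtained for two exponents agree for small $\e$. We put $\e_T=\e_{T,2}$ and $X_\e^{t,x}=X^{t,x}_{\e,0}$. The paths of $X^{t,x}_\e$ lie in the Polish space
\[
\mathcal C_x=S(\cdot)x+C([0,t];E),
\]
with the distance $\|X_1-X_2\|$.

To describe the action functional, let $Y^y_\rho$ be the solution of the noiseless equation
\[
Y(s)=S(s-\rho)y+\int_\rho^sS(s-r)F(Y(r))\,dr,\qquad s\in[\rho,t],
\]
and set $v_t(\rho,y)=g(Y_\rho^y(t))$, with $v_t(t,y)=g(y)$. For $\varphi\in U:=L^2(0,t;H_0)$, let $X^{t,x,\varphi}\in\mathcal C_x$ be the solution of
\begin{equation}\label{skeleton}
X(s)=S(s)x+\int_0^sS(s-r)\Big(F(X(r))+\sigma\big(X(r),v_t(r,X(r))\big)\varphi(r)\Big)\,dr.
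\end{equation}
Both equations are uniquely solvable, by Theorem \ref{M} and Proposition \ref{skel} below.

\begin{Theorem}\label{LDP}
Assume Hypotheses \ref{H1}--\ref{H3}. For every $0<t\le T$ and $x\in E$, the laws of $X_\e^{t,x}$, $0<\e<\e_T$, satisfy a large deviation principle in $\mathcal C_x$ with action functional
\[
I_{t,x}(X)=\inf\Big\{\tfrac12|\varphi|_U^2\,:\,X=X^{t,x,\varphi}\Big\}.
\]
That is, the level sets of $I_{t,x}$ are compact and, for open $O\subset\mathcal C_x$ and closed $C\subset\mathcal C_x$,
\[
\liminf_{\e\to0}\e\log\P(X_\e^{t,x}\in O)\ge-\inf_OI_{t,x},\qquad
\limsup_{\e\to0}\e\log\P(X_\e^{t,x}\in C)\le-\inf_CI_{t,x}.
\]
\end{Theorem}

\begin{Remark}\label{corr}
These are Theorems 4.1 and 4.2 of \cite{CGT2}, with two necessary adjustments.
\begin{enumerate}
\item[1.] Uniqueness is stated in \cite{CGT2} for $p\ge1$, while the contraction used there applies to large $p$. Proposition \ref{pone} shows that $p=1$ must be excluded.
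\item[2.] The path space in \cite{CGT2} is $C([0,t];E)$. This equals $\mathcal C_x$ when $x=0$ on $\partial\O$. For any other $x$, no solution is continuous in $E$ at time $0$, because it vanishes on $\partial\O$ at positive times. The space $\mathcal C_x$ covers all $x\in E$, with the same distance.
\end{enumerate}
\end{Remark}

\section{The stochastic convolution}

We need the usual maximal inequality for stochastic convolutions, together with the growth of its constant in $p$. We start with two lemmas on the semigroup.

\begin{Lemma}\label{trace}
There is $\nu\in(0,1)$ such that, for $h\in E$, $s>0$ and $\xi\in\Oc$,
\[
\sum_i\lambda_i\,|S(s)(he_i)(\xi)|^2\le c\,s^{-\nu}|h|_E^2.
\]
\end{Lemma}

\begin{proof}
Let $|h|_E\le1$ and $b_i=|S(s)(he_i)(\xi)|$. By \eqref{kernel} and Parseval's identity, $b_i\le|e_i|_E$ and $\sum_ib_i^2=|K(s,\xi,\cdot)h|_H^2\le c\,s^{-d/2}$. This settles $d=1$, with $\nu=1/2$. For $d\ge2$, H\"older's inequality gives
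\[
\sum_i\lambda_ib_i^2\le\Big(\sum_i\lambda_i^\theta b_i^2\Big)^{1/\theta}\Big(\sum_ib_i^2\Big)^{1-1/\theta}\le c\,s^{-\nu},\qquad \nu=\frac d2\Big(1-\frac1\theta\Big)<1.\qedhere
\]
\end{proof}

\begin{Lemma}\label{R}
If $0<\alpha\le1$ and $(d+2)/(2\alpha)<q<\infty$, then
\[
R_\alpha V(s)=\int_\rho^s(s-r)^{\alpha-1}S(s-r)V(r)\,dr
\]
defines a compact operator from $L^q((\rho,t)\times\O)$ to $C([\rho,t];E)$, with norm bounded uniformly in $\rho$ and $t$.
\end{Lemma}

\begin{proof}
By \eqref{kernel}, $|S(s)y|_E\le c\,s^{-d/(2q)}|y|_{L^q(\O)}$, and by assumption $s^{\alpha-1-d/(2q)}\in L^{q/(q-1)}(0,T)$. H\"older's inequality gives the bound on the norm. It also shows that $R_\alpha$ is the limit in norm of the operators obtained by inserting a factor $\chi_n(s-r)$, where $\chi_n:\R\to[0,1]$ is continuous, equal to $0$ below $1/n$ and to $1$ above $2/n$. These have continuous kernels on $([\rho,t]\times\Oc)^2$, so they are compact operators into $C([\rho,t];E)$ by the Arzel\`a--Ascoli theorem.
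\end{proof}

For $h\in\mathcal H^1_{\rho,t}(E)$, Lemma \ref{trace} allows us to define $\Gamma h(s)=\int_\rho^sS(s-r)h(r)\,dW_r$ pointwise, by
\[
\Gamma h(s,\xi)=\sum_i\sqrt{\lambda_i}\int_\rho^sS(s-r)(h(r)e_i)(\xi)\,d\beta_i(r).
\]
Like every It\^o integral, $\Gamma$ is \emph{local}: on an event where $h_1=h_2$ throughout $[\rho,s]$, we have $\Gamma h_1(s,\xi)=\Gamma h_2(s,\xi)$ almost surely.

\begin{Proposition}\label{conv}
For $p\ge1$ and $h\in\mathcal H^p_{\rho,t}(E)$, the process $\Gamma h$ has a version with paths in $C([\rho,t];E)$, and
\[
|\Gamma h|_p\le c_p\,|h|_p,
\]
with $c_p$ independent of $\rho$ and $t$. There is $q>2$ such that $c_p\le c\sqrt p$ for all $p\ge q$.
\end{Proposition}

\begin{proof}
Fix $0<\alpha<(1-\nu)/2$ and $q>(d+2)/(2\alpha)$, and first let $p\ge q$. Following the factorization method \cite{DKZ}, set
\[
V(s,\xi)=\sum_i\sqrt{\lambda_i}\int_\rho^s(s-r)^{-\alpha}S(s-r)(h(r)e_i)(\xi)\,d\beta_i(r).
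\]
A continuous local martingale $N$ starting from $0$ satisfies the Burkholder--Davis--Gundy inequality $|N_s|_{L^p(\Omega)}\le2\sqrt p\,|\langle N\rangle_s^{1/2}|_{L^p(\Omega)}$ for $p\ge2$, see \cite{CK}. Since $2\alpha+\nu<1$, Lemma \ref{trace} yields
\[
|V(s,\xi)|_{L^p(\Omega)}\le c\sqrt p\,|h|_p\qquad\text{for all }s,\xi.
\]
By Minkowski's inequality, a bound of the same form holds for the $L^p(\Omega)$-norm of $|V|_{L^q((\rho,t)\times\O)}$. The stochastic Fubini theorem gives $\Gamma h(s,\xi)=\pi^{-1}\sin(\pi\alpha)\,R_\alpha V(s,\xi)$ almost surely, and Lemma \ref{R} concludes this case.

For $p<q$ we use Lenglart's truncation argument \cite{Le} (see also \cite{SZ}). Let $a>0$ and $h^a(r)=h(r)\one_{\{|h(r)|_E\le a\}}$. By locality $\Gamma h=\Gamma h^a$ on $\{\|h\|\le a\}$. This provides the continuous version, and it gives
\[
\P(\|\Gamma h\|>a)\le\P(\|h\|>a)+c_q^q\,a^{-q}\,\E(\|h\|\wedge a)^q.
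\]
Integrating against $pa^{p-1}da$, we get $|\Gamma h|_p^p\le\big(1+c_q^q\,q/(q-p)\big)|h|_p^p$.
\end{proof}

When $h$ is deterministic, $\Gamma h$ is Gaussian. We recall Schilder's theorem in its general form, together with the compactness of the Cameron--Martin ball; see \cite[Section 3.4]{DS} or \cite[Sections 3.2 and 4.9]{Bo}.

\begin{Theorem}\label{schilder}
Let $G$ be a centered Gaussian field with continuous paths on a compact metric space $\mathcal D$. Suppose that $\E\,G(a)G(b)=\langle k_a,k_b\rangle_U$, for some vectors $k_a$ in a separable Hilbert space $U$. Then $J\psi(a)=\langle k_a,\psi\rangle_U$ defines a compact operator $J:U\to C(\mathcal D)$, and $\sqrt\e\,G$ satisfies a large deviation principle in $C(\mathcal D)$ with action functional $z\mapsto\inf\{\frac12|\psi|_U^2:J\psi=z\}$.
\end{Theorem}

Now take $\rho=0$ and $U=L^2(0,t;H_0)$, and put
\[
\Gamma^\psi h(s)=\int_0^sS(s-r)h(r)\psi(r)\,dr,\qquad\psi\in U.
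\]

\begin{Corollary}\label{gauss}
Let $h,h_1,\dots,h_n:[0,t]\to E$ be bounded, measurable and deterministic.
\begin{enumerate}
\item[1.] We have $\|\Gamma^\psi h\|_s^2\le c\int_0^s|h(r)|_E^2\,|\psi(r)|_{H_0}^2\,dr$.
\item[2.] The operator $\psi\mapsto\Gamma^\psi h$ is compact from $U$ to $C([0,t];E)$. In particular, on bounded sets it is continuous from the weak topology to the norm topology.
\item[3.] The vectors $\sqrt\e\,(\Gamma h_1,\dots,\Gamma h_n)$ satisfy a large deviation principle in $C([0,t];E)^n$ with action functional $z\mapsto\inf\{\frac12|\psi|_U^2:\Gamma^\psi h_j=z_j\text{ for all }j\}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Lemma \ref{trace}, $|S(s-r)h(r)\psi(r)|_E\le c\,(s-r)^{-\nu/2}|h(r)|_E|\psi(r)|_{H_0}$, so part 1 follows from the Cauchy--Schwarz inequality. Next, $\Gamma h(s,\xi)$ is the Wiener integral of the element $k_{s,\xi}\in U$ with coordinates $\one_{\{r<s\}}\sqrt{\lambda_i}\,S(s-r)(h(r)e_i)(\xi)$, and $\Gamma^\psi h(s,\xi)=\langle k_{s,\xi},\psi\rangle_U$. Parts 2 and 3 are therefore Theorem \ref{schilder}, with $\mathcal D$ a disjoint union of copies of $[0,t]\times\Oc$.
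\end{proof}

\section{Salins' solution map}

Let $\mathcal E$ be the Banach space of bounded functions $[\rho,t]\to E$ that are continuous on $(\rho,t]$, with norm $\|\cdot\|$. It contains $S(\cdot-\rho)x$ for every $x\in E$. Put $L=1+e^{3kT}$.

\begin{Theorem}\label{M}
For every $z\in\mathcal E$, the equation $u=z+R_1F(u)$ has a unique solution $u=\M(z)\in\mathcal E$, and $u-z\in C([\rho,t];E)$. Moreover,
\begin{align}
\|\M(z_1)-\M(z_2)\|_s&\le L\,\|z_1-z_2\|_s,\qquad s\in[\rho,t],\label{Mlip}\\
\|\M(z)\|&\le L\,\big(\|z\|+T|f(0)|\big).\label{Mgrowth}
\end{align}
\end{Theorem}

\begin{proof}
\emph{Step 1.} Let $u_1,u_2$ be any solutions with data $z_1,z_2$. Put $b=F(u_1)-F(u_2)\in\mathcal E$ and $w=R_1b$, so that $u_1-u_2=w+z_1-z_2$. The function $w$ is continuous, and it vanishes at time $\rho$ and on $\partial\O$. Fix $\delta>\|z_1-z_2\|_s$ and let $m(r)=\delta e^{3k(r-\rho)}$. We claim that $w<m$ on $[\rho,s]\times\Oc$.

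Otherwise, let $r\le s$ be the first time at which $w(r,\xi)=m(r)$ for some $\xi$. Then $r>\rho$ and $\xi\in\O$. By \eqref{kernel} and the continuity of $b$ at $r$, as $\tau\downarrow0$,
\[
m(r)=S(\tau)w(r-\tau)(\xi)+\int_0^\tau S(a)b(r-a)(\xi)\,da\le m(r-\tau)+\tau\,b(r,\xi)+o(\tau).
\]
Hence $b(r,\xi)\ge m'(r)=3k\,m(r)$. But $0<(u_1-u_2)(r,\xi)<2m(r)$, so \eqref{onesided} gives $b(r,\xi)\le2k\,m(r)$. This contradiction proves the claim.

Exchanging $u_1$ and $u_2$ and letting $\delta\downarrow\|z_1-z_2\|_s$, we obtain \eqref{Mlip} for any two solutions, and with it uniqueness. Since $0$ is the solution with datum $-R_1F(0)$, every solution satisfies \eqref{Mgrowth}.

\smallskip

\emph{Step 2.} Schaefer's theorem \cite[Theorem 11.3]{GT} states that a continuous map $\Phi$ of a Banach space into itself has a fixed point if it sends bounded sets to relatively compact sets and the solutions of $u=\mu\Phi(u)$, $0\le\mu\le1$, form a bounded set. Take $\Phi(u)=z+R_1F(u)$. The map $F$ is continuous on $\mathcal E$ and bounded on bounded sets, and $R_1$ is compact by Lemma \ref{R}. Finally, $\mu f$ satisfies \eqref{onesided} with the same $k$, so Step 1 bounds the solutions of $u=\mu\Phi(u)$ by the right side of \eqref{Mgrowth}.
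\end{proof}

\section{Proof of Theorem \ref{wp}}

Let $p>1$. The processes $X\in\mathcal H^p_{\rho,t}(E)$ for which $X-S(\cdot-\rho)x$ has continuous paths form a complete metric space $\mathcal K$. By Lemma \ref{R} and Proposition \ref{conv}, every solution in $\mathcal H^p_{\rho,t}(E)$ has a version in $\mathcal K$. On $\mathcal K$, equation \eqref{mild} reads
\begin{equation}\label{fixed}
X=\Lambda_x(X):=\M\big(S(\cdot-\rho)x+\sqrt\e\,\Gamma\Sigma(X)\big).
\end{equation}
By \eqref{Mlip}, $\M(z)(s)$ is a continuous function of $z|_{[\rho,s]}$, so $\Lambda_x(X)$ is adapted. It belongs to $\mathcal K$ by \eqref{Mgrowth}. Choose $\e_{T,p}$ so that
\begin{equation}\label{small}
L\,c_p\,\ell_p\,\sqrt{\e_{T,p}}=\tfrac12.
\end{equation}
For $\e\le\e_{T,p}$, estimate \eqref{Mlip}, Proposition \ref{conv} and \eqref{Sigma} give
\[
|\Lambda_{x_1}(X_1)-\Lambda_{x_2}(X_2)|_p\le L\,|x_1-x_2|_E+\tfrac12|X_1-X_2|_p.
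\]
Hence $\Lambda_x$ has a unique fixed point, and \eqref{lipx} holds with $c_{T,p}=(2L)^p$. The assertion for $p=1$ follows from $|\cdot|_1\le|\cdot|_2$.\qed

\section{Proof of Theorem \ref{LDP}}

We fix $t$ and $x$ and write $X_\e$, $X^\varphi$ and $I$ for $X^{t,x}_\e$, $X^{t,x,\varphi}$ and $I_{t,x}$. The balls $U_R=\{\varphi\in U:\frac12|\varphi|_U^2\le R\}$ are compact and metrizable in the weak topology. With $\Sigma_0(X)(s)=\sigma(X(s),v_t(s,X(s)))$, equation \eqref{skeleton} reads
\begin{equation}\label{skel2}
X=\M\big(S(\cdot)x+\Gamma^\varphi\Sigma_0(X)\big).
\end{equation}
We shall prove three statements. The first is deterministic.

\begin{Proposition}\label{skel}
For every $\varphi\in U$, equation \eqref{skel2} has a unique solution $X^\varphi\in\mathcal C_x$. The sets $\Phi_R=\{X^\varphi:\varphi\in U_R\}$ are compact, and hence so are the level sets $\{I\le R\}=\bigcap_{R'>R}\Phi_{R'}$.
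\end{Proposition}

The second bounds the non-local term by means of the present state.

\begin{Lemma}\label{cond}
For $\e\le\e_T$, $\rho\in[0,t]$ and $y\in E$, almost surely
\[
\big|\E(g(X_\e(t))|\F_\rho)-v_t(\rho,y)\big|_{E\times\R}\le c\,\Big(|X_\e(\rho)-y|_E+\sqrt\e\,(1+|y|_E)\Big).
\]
\end{Lemma}

The third compares $X_\e-X^\varphi$ with the Gaussian field
\[
G_\e^\varphi=\sqrt\e\,\Gamma h^\varphi-\Gamma^\varphi h^\varphi,\qquad h^\varphi=\Sigma_0(X^\varphi).
\]

\begin{Proposition}\label{key}
For all $R,\delta>0$ there is $\eta=\eta(R,\delta)>0$ such that, for each $\varphi\in U$ and all $\e$ small enough (depending on $\varphi$, $R$ and $\delta$),
\[
\P\big(\|X_\e-X^\varphi\|\ge\delta,\ \|G_\e^\varphi\|<\eta\big)\le e^{-R/\e}.
\]
\end{Proposition}

The two large deviation bounds are deduced from these in the last two subsections.

\subsection{Proof of Proposition \ref{skel}}

We have $Y^y_\rho=\M(S(\cdot-\rho)y)$. By Theorem \ref{M}, $v_t(\rho,\cdot)$ is Lipschitz and of linear growth, uniformly in $\rho$. It is continuous in $\rho<t$, because $Y_\rho^y(t)=Y_0^y(t-\rho)$. So for $X\in\mathcal C_x$ the function $\Sigma_0(X)$ is bounded, and it is continuous on $(0,t)$.

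Let $\Psi(X)\in\mathcal C_x$ be the right side of \eqref{skel2}. By \eqref{Mlip} and Corollary \ref{gauss}(1),
\[
\|\Psi(X_1)-\Psi(X_2)\|_s^2\le c\int_0^s|\varphi(r)|_{H_0}^2\,\|X_1-X_2\|_r^2\,dr.
\]
The $n$-th iterate of $\Psi$ thus has Lipschitz constant at most $\big((c|\varphi|_U^2)^n/n!\big)^{1/2}$, and $\Psi$ has a unique fixed point. Since
\[
\Gamma^\psi h^\psi-\Gamma^\varphi h^\varphi=\Gamma^\psi(h^\psi-h^\varphi)+\Gamma^{\psi-\varphi}h^\varphi,
\]
the same estimate and Gronwall's lemma give
\[
\|X^\psi-X^\varphi\|\le c\,e^{c|\psi|_U^2}\,\|\Gamma^{\psi-\varphi}h^\varphi\|.
\]
By Corollary \ref{gauss}(2), the right side tends to $0$ when $\psi\to\varphi$ weakly in $U_R$. So $\Phi_R$ is a continuous image of a compact set.\qed

\subsection{Proof of Lemma \ref{cond}}

The case $\rho=t$ is the Lipschitz property of $g$. For $\rho<t$ we work on $[\rho,t]$ and write $Y=Y_\rho^y$. By the semigroup law, $X_\e$ satisfies \eqref{fixed} there, with $X_\e(\rho)$ in place of $x$. Hence \eqref{Mlip} gives
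\[
\|X_\e-Y\|\le L\,|X_\e(\rho)-y|_E+L\sqrt\e\,\|\Gamma\Sigma(X_\e)\|.
\]
Let $B\in\F_\rho$. Then $\one_B\Gamma\Sigma(X_\e)=\Gamma(\one_B\Sigma(X_\e))$. Moreover $\|\Sigma(Y)\|\le c\,(1+|y|_E)$ by \eqref{Mgrowth}, so \eqref{Sigma} gives
\[
|\one_B\Sigma(X_\e)|_2\le\ell_2\,|\one_B(X_\e-Y)|_2+c\,(1+|y|_E)\,\P(B)^{1/2}.
\]
Put $\Theta=|X_\e(\rho)-y|_E+\sqrt\e\,(1+|y|_E)$. From Proposition \ref{conv} and \eqref{small} we get
\[
|\one_B(X_\e-Y)|_2\le c\,|\one_B\Theta|_{L^2(\Omega)}+\tfrac12\,|\one_B(X_\e-Y)|_2.
\]
The last term is finite and can be absorbed. As $B\in\F_\rho$ is arbitrary and $\Theta$ is $\F_\rho$-measurable, it follows that $\E(\|X_\e-Y\|^2|\F_\rho)\le c\,\Theta^2$. The quantity to be estimated is at most $L_g\,\E(\|X_\e-Y\|\,|\F_\rho)$, so Jensen's inequality completes the proof.\qed

\subsection{Proof of Proposition \ref{key}}

Put $h_\e=\Sigma(X_\e)$ and $N=1+\|X^\varphi\|$. Lemma \ref{cond} with $\rho=s$ and $y=X^\varphi(s)$ gives
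\begin{equation}\label{hdiff}
|h_\e(s)-h^\varphi(s)|_E\le c\,\big(|X_\e(s)-X^\varphi(s)|_E+\sqrt\e\,N\big).
\end{equation}
Both sides are right-continuous on $(0,t)$, so almost surely this holds for all $s$ at once.

The processes $X_\e-X^\varphi$ and $G_\e^\varphi$ are adapted and continuous, and they start from $0$. Let
\[
\tau=t\wedge\inf\big\{s:\ |X_\e(s)-X^\varphi(s)|_E\ge\delta\ \text{ or }\ |G^\varphi_\e(s)|_E\ge\eta\big\},\qquad D=\|X_\e-X^\varphi\|_\tau\le\delta.
\]
The arguments of $\M$ in \eqref{fixed} and \eqref{skel2} differ by $G_\e^\varphi+\sqrt\e\,\Gamma(h_\e-h^\varphi)$. By \eqref{Mlip} and locality,
\[
D\le L\eta+L\sqrt\e\,\big\|\Gamma\big(\one_{[0,\tau]}(h_\e-h^\varphi)\big)\big\|.
\]
Therefore Proposition \ref{conv} and \eqref{hdiff} yield, for every $p\ge q$,
\[
|D|_{L^p(\Omega)}\le L\eta+c_*\sqrt{\e p}\,\big(|D|_{L^p(\Omega)}+\sqrt\e\,N\big),
\]
where $c_*$ depends only on $T$ and the data. Take
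\[
\kappa=(2c_*)^{-2},\qquad p=\kappa/\e,\qquad \eta=\delta e^{-R/\kappa}/(3L).
\]
For small $\e$ we have $p\ge q$ and $|D|_{L^p(\Omega)}\le2L\eta+\sqrt\e\,N\le3L\eta$. On the event in the statement, $D=\delta$. By Chebyshev's inequality its probability is at most $(3L\eta/\delta)^{\kappa/\e}=e^{-R/\e}$.\qed

\subsection{The validity of the lower bound}

Let $O$ be open and $X^\varphi\in O$. Choose $\delta>0$ so that $O$ contains the open ball of radius $\delta$ around $X^\varphi$. Choose $R>\frac12|\varphi|_U^2$ and $\eta=\eta(R,\delta)$. By Proposition \ref{key}, for small $\e$,
\[
\P(X_\e\in O)\ge\P(\|G_\e^\varphi\|<\eta)-e^{-R/\e}.
\]
By Corollary \ref{gauss}(3), $\liminf_{\e\to0}\e\log\P(\|G^\varphi_\e\|<\eta)\ge-\frac12|\varphi|_U^2>-R$. Hence
\[
\liminf_{\e\to0}\e\log\P(X_\e\in O)\ge-\tfrac12|\varphi|_U^2,
\]
and it remains to optimize over $\varphi$.

\subsection{The validity of the upper bound}

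Let $C$ be closed and non-empty. There is nothing to prove if $\inf_CI=0$, so let $0<R<\inf_CI$. The compact set $\Phi_R$ does not meet $C$, so it lies at a distance $\delta>0$ from $C$. Let $\eta=\eta(R,\delta)$. By Corollary \ref{gauss}(2), the set
\[
\big\{\psi\in U_R:\ \|\Gamma^\psi h^\varphi-\Gamma^\varphi h^\varphi\|<\eta\big\}
\]
is a weakly open neighborhood of $\varphi$ in $U_R$. Finitely many of these sets, corresponding to $\varphi_1,\dots,\varphi_n\in U_R$, cover $U_R$. If $X_\e\in C$, then $\|X_\e-X^{\varphi_j}\|\ge\delta$ for every $j$. Thus, by Proposition \ref{key}, for small $\e$,
\[
\P(X_\e\in C)\le n\,e^{-R/\e}+\P\big(\|G_\e^{\varphi_j}\|\ge\eta\ \text{ for all }j\big).
\]
The last event says that $\sqrt\e\,(\Gamma h^{\varphi_j})_{j\le n}$ belongs to the closed set
\[
\big\{z:\ \|z_j-\Gamma^{\varphi_j}h^{\varphi_j}\|\ge\eta\ \text{ for all }j\big\}.
\]
By the choice of the $\varphi_j$, this set contains no vector $(\Gamma^\psi h^{\varphi_j})_{j\le n}$ with $\psi\in U_R$. So the action functional of Corollary \ref{gauss}(3) is at least $R$ on it, and
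\[
\limsup_{\e\to0}\e\log\P(X_\e\in C)\le-R.
\]
Letting $R\uparrow\inf_CI$ completes the proof of Theorem \ref{LDP}.\qed

\section{Failure of uniqueness for $p=1$}\label{counter}

The following example shows that the range of $p$ in Theorem \ref{wp} is sharp.

\begin{Proposition}\label{pone}
Let $\lambda_1=1$ and $\lambda_i=0$ for $i\ge2$, and let
\[
f(u)=\alpha_1u,\qquad \sigma(x,y,r)\equiv r,\qquad g(x)=\big(0,|\langle x,e_1\rangle_H|\big).
\]
Then Hypotheses \ref{H1} and \ref{H3} hold. For every $\e>0$, equation \eqref{mild} with $\rho=0$, $t=1$ and $x=0$ has a solution in $\mathcal H^1_{0,1}(E)$ besides $X=0$.
\end{Proposition}

\begin{proof}
The process $X=me_1$ solves \eqref{mild} if $m_s=\sqrt\e\int_0^s\E(|m_1|\,|\F_r)\,d\beta_1(r)$. It is therefore enough to find a continuous martingale $Y$ on $[0,1]$, with $Y_0=1$ and $\E\sup Y<\infty$, such that $m=\sqrt\e\int_0^\cdot Y\,d\beta_1$ satisfies $|m|\le Y$ and $|m_1|=Y_1$. Then $\E|m_1|=1$, so $X\ne0$.

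\smallskip

\emph{Step 1.} Let $t_n=1-2^{-n}$ and $a_n=2^na_0$, where $a_0=4\pi/\sqrt\e$. Let $a=a_n$ on $[t_{n-1},t_n)$, $n\ge1$. For $s<1$ put
\[
Z_s=\exp\Big(\int_0^sa\,d\beta_2-\frac12\int_0^sa^2\,dr\Big),\qquad N_s=\sqrt\e\int_0^sZ\,d\beta_1.
\]
Let $\tau$ be the first time at which $|N|=Z$, with $\tau=1$ if there is none. We claim that $\E\sup_{s<\tau}Z_s<\infty$.

The function $w(s)=\E(Z_s\one_{\{\tau>s\}})$ is non-increasing, since $Z$ is a martingale on $[0,1)$. Define $\phi_n$ on $[-1,1]$ by $\phi_n''(r)=-2/(\e+a_n^2r^2)$ and $\phi_n(\pm1)=0$. Then
\[
0\le\phi_n\le\sup|\phi_n'|\le\pi/(a_n\sqrt\e)=2^{-n-2}.
\]
By It\^o's formula, between the times $t_{n-1}\wedge\tau$ and $t_n\wedge\tau$ the non-negative process $Z\phi_n(N/Z)$ has drift
\[
\tfrac12Z\,\big(\e+a_n^2N^2/Z^2\big)\,\phi_n''(N/Z)=-Z.
\]
Taking expectations on $\{\tau>t_{n-1}\}$, we find
\[
2^{-n}w(t_n)\le\int_{t_{n-1}}^{t_n}w(s)\,ds\le2^{-n-2}w(t_{n-1}).
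\]
Hence $w(t_n)\le4^{-n}$ and $\int_0^1a^2w\,ds\le a_0^2$. By It\^o's formula again, $\E(Z_{s\wedge\tau}\log Z_{s\wedge\tau})=\frac12\int_0^sa^2w\,dr$ is bounded for $s<1$. The claim follows from Doob's $L\log L$ inequality.

\smallskip

\emph{Step 2.} Set $(m,Y)=(N,Z)$ before $\tau$. On $\{\tau<1\}$, continue for $s\in[\tau,1]$ with
\[
m_s=N_\tau\exp\Big(\operatorname{sign}(N_\tau)\sqrt\e\,\big(\beta_1(s)-\beta_1(\tau)\big)-\frac\e2(s-\tau)\Big),\qquad Y_s=|m_s|.
\]
On $\{\tau=1\}$ we have $|N_s|<Z_s\to0$ as $s\uparrow1$, because $\int_0^1a^2\,ds=\infty$, and we set $m_1=Y_1=0$. In both cases $m$ and $Y$ are continuous on $[0,1]$, $dm=\sqrt\e\,Y\,d\beta_1$, $|m|\le Y$ and $|m_1|=Y_1$. The process $Y$ is a local martingale on $[0,1)$. By Step 1 and Doob's $L^2$ inequality, applied conditionally on $\F_\tau$, we have $\E\sup Y<\infty$. So $Y$ is a martingale on $[0,1]$.
\end{proof}

\end{document}
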